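# Dual twisted groupoids of extensions with noncommutative kernel algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionescu, Kumjian, Renault, Sims and Williams realise the C\*-algebra of a twisted groupoid extension as the algebra of a twist over a dual transformation groupoid. They assume that the kernel and the twist over it are both abelian. We extend their theorem, for full and reduced algebras, to every kernel whose twisted C\*-algebra is a Fell algebra. The conclusion is a Morita equivalence that specialises to their isomorphism, and the hypothesis is optimal. We then decide exactly when it holds for an abelian kernel with an arbitrary twist: the commutator map, previously required to vanish, must be a quotient map onto its image.

## 1. Results

All groupoids are second countable, locally compact and Hausdorff. Let
$$N\longrightarrow\Sigma\longrightarrow G$$
be an extension with common unit space $X$, where $\Sigma\to G$ is a continuous open surjection. The group bundle $N$ and the groupoid $G$ have Haar systems $\beta$ and $\alpha$, and $\Sigma$ has the induced one.

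Let $\Omega$ be any twist over $\Sigma$, and put
$$\Lambda=\Omega|_N,\qquad B=C^*(N;\Lambda).$$
Then $B$ is a $C_0(X)$-algebra with fibres $B_u=C^*(N_u;\Lambda_u)$. As in [3], representations of $B_u$ are the unitary representations of $\Lambda_u$ in which $t\in\mathbb T$ acts as $t$. (The other common convention replaces each twist by its opposite.) The groupoid $G$ acts on $\hat B=\bigsqcup_u\hat B_u$ by $(\gamma\pi)(n)=\pi(\omega^{-1}n\omega)$, where $\omega\in\Omega$ lifts $\gamma$.

### Previous results

Suppose that $\Lambda$ is abelian, that is, $B$ is commutative. Then
$$C^*(\Sigma;\Omega)\cong C^*(\hat B\rtimes G;E),\qquad C_r^*(\Sigma;\Omega)\cong C_r^*(\hat B\rtimes G;E),\tag{1}$$
where $E$ is the pushout of $\hat B\rtimes\Omega$ along $(\chi,n)\mapsto(\chi,\chi(n))$. This is [1, Theorem 3.2 and Corollary 3.10], building on [2]; see also Renault [3, §3]. The later papers [5, 6] also work with a commutative kernel algebra.

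For general $B$ there are crossed product decompositions with coefficients in $B$ [2, 3, 4], but these do not produce a dual groupoid. Twisted groupoid models are known for commutative Fell bundles over étale groupoids [7], for actions on continuous-trace algebras [8], and for Fell algebras with no action [9].

Baggett and Kleppner [10] decided when a single twisted abelian group is type I. Related results for a fixed abelian group acting on a continuous-trace algebra are in [11].

### New results

A C\*-algebra is a *Fell algebra* if its commutative hereditary subalgebras generate it as a closed ideal [9, Theorem 3.3]. It has continuous trace exactly when it is Fell and has Hausdorff spectrum. Both properties are Morita invariant.

If $B$ is Fell, an *atlas* is a countable generating family $D_i=C_0(Y_i)$, $i\in I$, of commutative hereditary subalgebras. Put $Y=\bigsqcup_iY_i$. Extension of pure states gives a surjection $q:Y\to\hat B$ that is an open embedding on each $Y_i$. The groupoid
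$$H=\{(y,\gamma,z)\in Y\times G\times Y:q(y)=\gamma q(z)\},$$
with the relative topology, is $\hat B\rtimes G$ written in these charts. The space $\hat B$ need not be Hausdorff.

Choose representations $(\pi_y,\mathcal H_y)$ of class $q(y)$. Let $E$ consist of the quadruples $(y,\omega,W,z)$ in which $\omega\in\Omega$ and $W:\mathcal H_z\to\mathcal H_y$ is a unitary with $W\pi_z(n)W^*=\pi_y(\omega n\omega^{-1})$, modulo
$$(y,\omega,W,z)\sim(y,\omega n,W\pi_z(n),z),\qquad n\in\Lambda_{s(\omega)}.$$
Composable classes are multiplied by multiplying the $\omega$'s and the $W$'s. The circle acts on $\omega$.

**Theorem A.** *Suppose that $B$ is a Fell algebra, with $N$ not necessarily abelian, and fix an atlas. Then $H$ is a locally compact Hausdorff groupoid with a Haar system, and $E$ has a topology making it a twist over $H$, such that the following hold.*

1. *$C^*(H;E)$ is isomorphic to a full hereditary subalgebra of $C^*(\Sigma;\Omega)\otimes\mathcal K(\ell^2I)$.*
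2. *Let $Y_r$ be the preimage under $q$ of the spectrum of $C_r^*(N;\Lambda)$. It is closed and invariant, and it equals $Y$ if all $N_u$ are amenable. The isomorphism descends to one from $C_r^*(H|_{Y_r};E|_{Y_r})$ onto a full hereditary subalgebra of $C_r^*(\Sigma;\Omega)\otimes\mathcal K(\ell^2I)$.*
3. *If $\Lambda$ is abelian, the atlas $\{B\}$ gives the pushout twist and the isomorphisms (1).*

*The hypothesis on $(N,\Lambda)$ is optimal. If $\Sigma=N$, and $B$ is Morita equivalent to $C^*(H;E)$ for some local homeomorphism $q$ from a locally compact Hausdorff space onto $\hat B$ and some twist $E$, then $B$ is Fell.*

The second theorem determines when the first applies. For abelian $N$, let $\hat N$ be the dual bundle and define the *commutator map*
$$h:N\to\hat N,\qquad h(a)(b)=\tilde a\tilde b\tilde a^{-1}\tilde b^{-1}\in\mathbb T,$$
where tildes denote lifts to $\Lambda$. Give $h(N)$ the relative topology.

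**Theorem B.**

1. *If $N$ is abelian, then $B$ is Fell if and only if $h:N\to h(N)$ is a quotient map.*
2. *If $N$ is abelian, then $B$ has continuous trace if and only if $h:N\to h(N)$ is open.*
3. *If $N\to X$ is proper, with arbitrary compact fibres, then $B$ is Fell for every twist.*

The known result (1) is the case in which $h$ is trivial. Theorem B assumes no local triviality, no compact generation and no continuity of $\ker h$.

**Corollary C.** *Suppose that $N$ is abelian and is the whole isotropy bundle of $\Sigma$.*

1. *$C^*(\Sigma;\Omega)$ has continuous trace if and only if $h$ is open onto its image and $G$ acts properly on $\hat B$.*
2. *$C^*(\Sigma;\Omega)$ is Fell if and only if $h$ is a quotient map onto its image and every point of $Y$ has a neighbourhood $V$ with $H|_V$ relatively compact.*

For continuous abelian isotropy, this extends the untwisted characterisations of [12] and [14] to arbitrary twists.

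To my knowledge, Theorem A, Theorem B(1)–(2) and Corollary C are new in this generality. The proof of Theorem A builds on the use of commutative hereditary subalgebras in [9] and on the Gelfand transform of Fell bundles in [7].

## 2. A test for Fell algebras

The following lemma is a form of Archbold's multiplicity-one criterion [15]. We include a proof. Inner products are linear in the second variable.

**Lemma 1.** *Let $A$ be a separable C\*-algebra. Every pure state $\phi$ has a peak element: a positive contraction $b$ with $\phi(b)=1$ such that any states $\psi_k$ with $\psi_k(b)\to1$ converge weak\* to $\phi$. Moreover, the following are equivalent.*

- *(a) $A$ is Fell.*
- *(b) Whenever $v_k,w_k$ are unit vectors in irreducible representations $\pi_k$, and both sequences of vector states converge to the same pure state, we have $|\langle v_k,w_k\rangle|\to1$.*
- *(c) There are no such sequences with $v_k\perp w_k$ for all $k$.*

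*Proof.* By Kadison transitivity there is a positive contraction $e\in A$ with $\phi(e)=1$. In the unitisation, $\ker\phi=L+L^*$, where $L=\{x:\phi(x^*x)=0\}$. Take $(x_k)_{k\ge1}$ dense in the unit ball of $L$, and put
$$s=\sum_k2^{-k}x_k^*x_k,\qquad b=e(1-s)e.$$
Then $\phi(b)=1$. A positive contractive functional $\psi$ with $\psi(b)=1$ satisfies $\psi(e^2)=1$, and hence $\psi(s)=0$. It therefore vanishes on $L+L^*$ and equals $\phi$. By weak\* compactness, $b$ is a peak element.

(a)⇒(b). Let $\phi$ be the limit state, with GNS pair $(\pi,v)$. There is $d\ge0$ that has rank at most one in every irreducible representation and satisfies $\pi(d)\ne0$. Choose $x$ such that $\pi(xdx^*)$ is the projection onto $\mathbb Cv$, and put $d'=\min(xdx^*,1)$. Each $\pi_k(d')$ is a positive contraction of rank at most one. Its expectations in $v_k$ and in $w_k$ tend to $1$, which gives (b).

(b)⇒(c) is clear.

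(c)⇒(a). Let $b$ be a peak element for a pure state $\phi$, and put $b_k=(b-1+1/k)_+$. Suppose each $b_k$ has rank at least two in some irreducible representation. Orthonormal pairs in these ranges then contradict (c). So some $b_k$ has rank at most one in every irreducible representation. Thus $\overline{b_kAb_k}$ is commutative, and $\phi(b_k)\neq0$. ∎

## 3. Proof of Theorem A

We use the following decomposition [3, Proposition 2.1 and Theorem 2.3], written as a Fell bundle as in [2, §1.4].

The twist $\Omega$ acts continuously by conjugation on the upper semicontinuous bundle $(B_u)$, and $\Lambda$ acts continuously by unitary multipliers. This gives a Fell bundle $\mathcal C$ over $G$ with fibres $\mathcal C_\gamma=B_{r(\gamma)}\omega$, for any lift $\omega$ of $\gamma$. The relations are $(bn)\omega=b(n\omega)$ and $\omega b=(\omega\cdot b)\omega$. Let $\Gamma$ be its convolution algebra of compactly supported continuous sections. There is a \*-homomorphism
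$$J:C_c(\Sigma;\Omega)\to\Gamma,\qquad J(f)|_X=f|_\Lambda,$$
with dense range in the inductive limit topology. It extends to an isomorphism of $C^*(\Sigma;\Omega)$ onto $A:=C^*(G;\mathcal C)$.

Full norms are defined by $I$-norm decreasing representations. By the disintegration theorem, these are the representations continuous in the inductive limit topology [3, §1]. The algebra $B$ multiplies $\Gamma$ pointwise on both sides, and acts nondegenerately by multipliers on $A$.

### Step 1. A Fourier transform

For $y\in Y_i$, let $\rho(y)\in X$ be the point below $q(y)$. Choose a unit vector $v_y$ spanning $\pi_y(D_i)\mathcal H_y$. Let $\phi_y$ be its state and $e_y\in B_{\rho(y)}^{**}$ the minimal projection supporting $\phi_y$.

The algebraic operations of $\mathcal C$ extend to the spaces $\mathcal C_\gamma^{**}=B_{r(\gamma)}^{**}\omega$. Let $P_\pi$ be the central support of an irreducible representation $\pi$. Then $cP_\pi=P_{\gamma\pi}c$ for $c\in\mathcal C_\gamma$. For $d\in D_i$, the product $dP_\pi$ equals $d(y)e_y$ if $\pi=q(y)$ with $y\in Y_i$, and is zero if $\pi\notin q(Y_i)$. Consequently
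$$ce_z=\sum_{y\in Y_i:\ (y,\gamma,z)\in H}e_yce_z\qquad(c\in D_i\mathcal C_\gamma,\ \rho(z)=s(\gamma)).\tag{2}$$
The sum has at most one term.

For $(y,\gamma,z)\in H$, the projections $e_y$ and $\omega e_z\omega^{-1}$ are minimal in the same type I factor. Hence
$$\mathcal L_{(y,\gamma,z)}:=e_y\mathcal C_\gamma^{**}e_z=e_y\mathcal C_\gamma e_z$$
is one-dimensional. The second equality follows from weak\* density.

Let $H_{ij}=H\cap(Y_i\times G\times Y_j)$. Let $\Gamma_{ij}$ be the linear space of all $f\in\Gamma$ with $f=dfd'$ for some $d\in C_c(Y_i)$ and $d'\in C_c(Y_j)$. For $f\in\Gamma_{ij}$, define a section over $H_{ij}$ by
$$\hat f(y,\gamma,z)=e_yf(\gamma)e_z.$$
These sections span every fibre. Since $f(\gamma)^*f(\gamma)$ lies in the image of $D_j$ in $B_{s(\gamma)}$, equation (2) gives
$$\|f(\gamma)\|=\sup_{y,z}\|\hat f(y,\gamma,z)\|,\tag{3}$$
with $\sup\emptyset=0$. In particular, the transform is injective.

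### Step 2. The groupoid

For $b\in B$ and $d\in C_c(Y_j)$ we have $d(z)^2\phi_z(b)=(dbd)(z)$. So $z\mapsto\phi_z$ is weak\* continuous. Together with upper semicontinuity of the bundle norm, this shows that
$$n_f(\gamma,z):=\|f(\gamma)e_z\|=\phi_z\big(f(\gamma)^*f(\gamma)\big)^{1/2}$$
is continuous on $G*Y_j=\{(\gamma,z):s(\gamma)=\rho(z)\}$. It has compact support when $f\in\Gamma_{ij}$.

By (2), the projection $(y,\gamma,z)\mapsto(\gamma,z)$ maps $H_{ij}$ bijectively onto the open set
$$O_{ij}=\bigcup_{f\in\Gamma_{ij}}\{n_f\ne0\}.$$
Where $n_f\ne0$, we have $|d(y)|=n_{df}(\gamma,z)/n_f(\gamma,z)$ for all $d\in C_c(Y_i)$. So $y$ depends continuously on $(\gamma,z)$, and $H_{ij}\cong O_{ij}$.

Thus $H$ is a locally compact Hausdorff groupoid, and $G$ acts continuously on $\hat B$. By inversion, $(y,\gamma,z)\mapsto(y,\gamma)$ is also an open embedding on $H_{ij}$. It follows that
$$\int F\,d\kappa^y=\int\sum_zF(y,\gamma,z)\,d\alpha^{\rho(y)}(\gamma)$$
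defines a continuous system of measures of full support. It is left invariant because $\alpha$ is.

### Step 3. The twist

The functions $\|\hat f\|$ are continuous. By [17, II.13.18], $\mathcal L$ has a unique Banach bundle topology making every $\hat f$ continuous. These sections trivialise it locally.

The map $(y,c,z)\mapsto e_yce_z$, for $c\in\mathcal C_\gamma$ and $(y,\gamma,z)\in H$, is continuous. To check this at $(y_0,c_0,z_0)$, choose $f\in\Gamma$ through $c_0$, and choose $d,d'$ equal to $1$ near $y_0,z_0$. Nearby,
$$\|e_yce_z-\widehat{dfd'}(y,\gamma,z)\|\le\|c-f(\gamma)\|,$$
and the right side tends to zero.

For $f\in\Gamma_{ij}$ and $g\in\Gamma_{jk}$, equation (2) gives
$$\hat f(y,\gamma,z)\hat g(z,\eta,w)=e_yf(\gamma)g(\eta)e_w.$$
So multiplication in $\mathcal L$ is continuous, and likewise the involution. The unit vectors of $\mathcal L_{(y,\gamma,z)}$ are partial isometries from $e_z$ to $e_y$. They therefore form a twist over $H$.

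Identify $P_{q(z)}B_{\rho(z)}^{**}$ with $\mathcal B(\mathcal H_z)$. The formula
$$[y,\omega,W,z]\longmapsto\omega\,|W^*v_y\rangle\langle v_z|$$
respects $\sim$, multiplication and the circle action. By Schur's lemma it is a bijection from $E$ onto this twist. We use it to topologise $E$.

### Step 4. The hereditary subalgebra

Let $\mathcal M$ be the \*-algebra of finitely supported matrices $(f_{ij})$ with $f_{ij}\in\Gamma_{ij}$. Apply the transform entrywise. It preserves adjoints, and (2) gives
$$\widehat{f*g}(y,\gamma,w)=\int\sum_z\hat f(y,\eta,z)\hat g(z,\eta^{-1}\gamma,w)\,d\alpha^{\rho(y)}(\eta)=(\hat f*\hat g)(y,\gamma,w).$$

Let $\psi\in C_c(O_{ij})$. Extend it by zero to $G*Y_j$, and then to an element of $C_c(G\times Y_j)$. For $f\in\Gamma_{ij}$, the section $(f\psi)(\gamma)=f(\gamma)\psi(\gamma,\cdot)$ lies in $\Gamma_{ij}$ and has transform $\psi\hat f$. By a partition of unity, every compactly supported continuous section of $\mathcal L$ is a transform. Inverting the transform gives a \*-homomorphism
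$$\Phi:C_c(H;E)\to\mathcal M.$$
By (3), it is continuous for the inductive limit topologies.

The set $\{n_f\ge\varepsilon\}$ is compact in $O_{ij}$. If $0\le\psi\le1$ equals $1$ there, then $\|f-f\psi\|_\infty\le\varepsilon$ and $\operatorname{supp}(f\psi)\subset\operatorname{supp}f$. So $\Phi$ has dense range in the inductive limit topology.

Hence $\Phi$ extends to a surjection from $C^*(H;E)$ onto
$$\overline{\mathcal M}=\overline{D(A\otimes\mathcal K(\ell^2I))D},\qquad D=\bigoplus_iD_i\otimes e_{ii},$$
where the $e_{ii}$ are diagonal matrix units. This subalgebra is hereditary. It is full because the $D_i$ generate $B$ as an ideal and $B$ acts nondegenerately on $A$.

### Step 5. Injectivity

For $F$ supported in $H_{ij}$, the sums in the formula for $\kappa$ have at most one term. So (3) gives $\|F\|\le\|F\|_I\le\|\Phi(F)_{ij}\|_I$. Therefore the inverse of $\Phi$ on $\Phi(C_c(H;E))$ extends to a \*-homomorphism
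$$\Psi:\mathcal M\to C^*(H;E)$$
that is $I$-norm contractive on each entry.

Fix $F$ compactly supported in $H_{ii}$, and regard $f=\Phi(F)$ as an element of $\Gamma_{ii}$. Choose a real $d\in C_c(Y_i)$ with $df=f=fd$. Given a state $\tau$ of $C^*(H;E)$, define an $I$-norm bounded functional on $\Gamma$ by
$$\tau'(g)=\tau\big(\Psi(dgd\otimes e_{ii})\big).$$

We claim that $\tau'$ is positive. The algebra $B$ has a contractive approximate unit of elements $e=\sum_lx_lx_l^*$ with $x_l\in B\,C_c(Y_{j_l})$. Indeed, the elements $s(s+\varepsilon)^{-1}$, with $s$ a sum of this form, are again of this form and make up an approximate unit. For such $e$,
$$d\,(g^**eg)\,d=\sum_l(x_l^*gd)^**(x_l^*gd),\qquad x_l^*gd\in\Gamma_{j_li}.$$
So $\tau'(g^**eg)\ge0$. Since $eg\to g$ uniformly with supports in a fixed compact set, $\tau'(g^**g)\ge0$.

The GNS representation of a bounded positive functional on the normed \*-algebra $(\Gamma,\|\cdot\|_I)$ is $I$-norm decreasing. It therefore extends to $A$, and
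$$\tau((FF^*)^2)=\tau'(f*f^**f*f^*)\le\|f\|_A^2\,\tau'(f*f^*)=\|f\|_A^2\,\tau(FF^*).$$
Taking the supremum over $\tau$ gives $\|F\|\le\|f\|_A$.

Thus $\Phi$ is isometric on the corner cut out by each multiplier projection $1_{Y_i}$. These projections sum strictly to $1$, so every positive element of $\ker\Phi$ is zero. This proves part 1.

### Step 6. Reduced algebras

Complete $\Gamma$ to a Hilbert $B$-module using $\langle f,g\rangle_B=(f^**g)|_X$. Write $\operatorname{Ind}$ for the resulting induction of representations from $B$ to $A$.

Let $\lambda_u$ be the regular representation of $B_u$. Convolution along $N_u$ gives a map $J(f)\otimes g\mapsto f*g$, for $f\in C_c(\Sigma;\Omega)$ and $g\in C_c(N_u;\Lambda_u)$. It identifies $\operatorname{Ind}\lambda_u$ with the regular representation of $(\Sigma,\Omega)$ at $u$. Indeed, both inner products equal $(g^**(f^**f')|_{\Lambda_u}*g')(u)$, and approximate identities give dense range.

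The representations $\bigoplus_u\lambda_u$ and $\bigoplus_{z\in Y_r}\pi_z$ of $B$ have the same kernel. Hence
$$\ker\big(A\to C_r^*(\Sigma;\Omega)\big)=\bigcap_{z\in Y_r}\ker\operatorname{Ind}\pi_z.\tag{4}$$
Since $q$ is open, $Y_r$ is the closure of the invariant set $q^{-1}(\bigcup_u\operatorname{supp}\lambda_u)$. It is invariant because $H$ has open range and source maps.

Fix $z\in Y_j$. The vectors $f\otimes v_z\otimes\delta_i$, with $i\in I$ and $f\in\Gamma_{ij}$, span a dense subspace of the essential space of $(\operatorname{Ind}\pi_z\otimes\mathrm{id})\circ\Phi$. For $f,g\in\Gamma_{ij}$,
$$\phi_z(\langle f,g\rangle_B)=(\hat f^**\hat g)(z).$$
So $f\otimes v_z\otimes\delta_i\mapsto\hat f|_{s^{-1}(z)}$ is a unitary onto the space of the regular representation of $(H,E)$ at $z$. By Step 4 it intertwines the two representations.

By (4), the norm of $\Phi(F)$ in $C_r^*(\Sigma;\Omega)\otimes\mathcal K(\ell^2I)$ is therefore the reduced norm of the restriction of $F$ to $H|_{Y_r}$. Restriction is surjective on compactly supported sections, so part 2 follows.

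### Step 7. The commutative case and optimality

For the atlas $\{B\}$ we have $H=\hat B\rtimes G$ and $\overline{\mathcal M}=A$. The map $(\chi,\omega)\mapsto e_\chi\omega$ is a homomorphism $\hat B\rtimes\Omega\to E$ over $H$. It is continuous by Step 3, since $e_\chi\omega=e_\chi d\omega$ wherever $d(\chi)=1$. It sends $(\chi,n)$ to $\chi(n)e_\chi$. By uniqueness of pushouts [1, Theorem 1.5], $E$ is the pushout twist.

Finally, if $\Sigma=N$, then $H=\{(y,z):q(y)=q(z)\}$ is étale. If $q$ is injective on an open set $V$, then $C_0(V)$ is hereditary in $C^*(H;E)$, for any twist $E$. These subalgebras generate $C^*(H;E)$ as an ideal. So $C^*(H;E)$ is Fell, as is every algebra Morita equivalent to it. ∎

## 4. Proof of Theorem B

In this section the fibres of $N$ are abelian or compact. We identify a state $\phi$ of $B_u$ with its positive definite function on $\Lambda_u$. Then $\phi(f)=\int f\phi\,d\beta^u$, where the product $f\phi$ descends to $N_u$.

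### 4.1 Convergence of states

Let $u_k\to u$. Say that continuous functions $F_k$ on the fibres over $u_k$ *converge continuously* to a continuous function $F$ on the fibre over $u$ if $F_k(n_k)\to F(n)$ whenever $n_k\to n$, and likewise along subsequences. If such functions on $N$ are supported in a common compact set, then
$$\int F_k\,d\beta^{u_k}\to\int F\,d\beta^u.\tag{5}$$
To see this, extend $F$ to an element of $C_c(N)$ and note that $\sup_{N_{u_k}}|F_k-F|\to0$.

**Lemma 2.** *States $\phi_k$ of $B_{u_k}$ converge weak\* on $B$ to a state $\phi$ of $B_u$ if and only if $u_k\to u$ and $\phi_k\to\phi$ continuously. If $u_k\to u$, every pure state of $B_u$ is a limit of pure states of the $B_{u_k}$.*

*Proof.* Continuous convergence implies weak\* convergence by (5).

Conversely, weak\* convergence gives $u_k\to u$, by testing on $C_0(X)B$. Let $n_k\to n$, and choose a positive contraction $e\in B$ with $\phi(e)>1-\varepsilon$. By Cauchy–Schwarz, $|\phi_k(n_k)-\phi_k(n_ke)|\le\sqrt\varepsilon$ for large $k$, and the same estimate holds for $\phi$ and $n$. Choose $b\in B$ with $b(u)=ne(u)$. Then $\|n_ke(u_k)-b(u_k)\|\to0$, so $\phi_k(n_ke)\to\phi(ne)$. Hence $\phi_k(n_k)\to\phi(n)$.

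By amenability, $\|b(u)\|$ is the norm in the regular representation of $B_u$. It is therefore lower semicontinuous in $u$. If $b$ is a peak element for a pure state $\phi$ of $B_u$, then $\|b(u_k)\|\to1$. Pure states of $B_{u_k}$ attaining these norms converge to $\phi$. ∎

For the trivial twist, Lemma 2 describes the topology of $\hat N$. In particular, $h$ is continuous.

**Proof of B(3).** Suppose that orthogonal vectors in irreducible representations give states $\phi_k,\psi_k$ converging to one pure state $\phi$. Schur orthogonality gives $\int\phi_k\overline{\psi_k}\,d\beta^{u_k}=0$. By properness, Lemma 2 and (5), these integrals tend to $\int|\phi|^2d\beta^u>0$. This is a contradiction, so $B$ is Fell by Lemma 1. ∎

### 4.2 The commutator map

From now on $N$ is abelian, written additively. Put $Z_u=\ker(h|_{N_u})$ and $Z=\bigsqcup_uZ_u$, and write $1_u$ for the trivial character. The centre of $\Lambda_u$ is the preimage of $Z_u$. By skew-symmetry and Pontryagin duality, $h(N_u)$ is dense in $Z_u^\perp$.

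The map $h$ is a quotient map onto its image exactly when the following holds.

> **(Q)** If $h(a_k)\to h(a)$, then along a subsequence there is a convergent sequence $(a_k')$ with $h(a_k')=h(a_k)$.

Indeed, (Q) implies that a subset of $h(N)$ with closed preimage is closed. For the converse, we may assume $h(a_k)\ne h(a)$ for all $k$. Then $\{h(a_k)\}$ is not closed, so its preimage contains a sequence converging outside that preimage. This sequence meets each fibre of $h$ only finitely often, and so provides the lifts.

It suffices to check (Q) for $a=0_u$. This is because $N\to X$ is open, so we can subtract from $(a_k)$ a sequence in the same fibres converging to $a$.

Write $\phi_v(n)=\langle v,\pi(n)v\rangle$. The commutation relation gives
$$\phi_{\pi(\tilde a)v}=\overline{h(a)}\,\phi_v.\tag{6}$$

Suppose that (Q) holds. Then $h(N_u)\cong N_u/Z_u$ is locally compact, hence closed, and so equals $Z_u^\perp$. In this situation the Stone–von Neumann theorem of Baggett and Kleppner [10, §3] says that an irreducible representation $\pi$ of $B_u$ is determined by its central character.

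Such a $\pi$ is square integrable modulo the centre. To see this, take $g\in C_c(N_u;\Lambda_u)$. By (6), the function $a\mapsto\|\pi(g)\pi(\tilde a)v\|^2$ is, via $h$, the Fourier transform of a function in $C_c(N_u/Z_u)$. Being nonnegative, it is integrable. For suitable $g$ it dominates the squared modulus of a nonzero matrix coefficient.

The orthogonality relations therefore give a Haar measure $m$ on $N_u/Z_u$ with
$$\int\phi_v\overline{\phi_w}\,dm=|\langle v,w\rangle|^2.\tag{7}$$
Applying (7) to the pair $\pi(\tilde b)v$, $v$ and using (6), we obtain
$$\int h(a)(b)\,|\phi_v(a)|^2\,dm(a)=|\phi_v(b)|^2.\tag{8}$$

### 4.3 Condition (Q) implies that $B$ is Fell

Suppose that orthogonal unit vectors in irreducible representations of $B_{u_k}$ give states $\phi_k,\psi_k$ converging to a pure state $\phi$ of $B_u$. Let $m_k$ and $m$ be the corresponding measures in (7). Then
$$\int|\phi_k-\psi_k|^2\,dm_k=2.\tag{9}$$
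We will contradict this by showing that no mass escapes to infinity.

Consider the probability measures $\mu_k=h_*(|\phi_k|^2m_k)$ and $\mu=h_*(|\phi|^2m)$ on $\hat N$. For $f\in C_c(N)$ with Gelfand transform $\hat f$, equations (8) and (5) give
$$\int\hat f\,d\mu_k=\int f|\phi_k|^2\,d\beta^{u_k}\longrightarrow\int f|\phi|^2\,d\beta^u=\int\hat f\,d\mu.$$
These transforms are dense in $C_0(\hat N)$, so $\mu_k\to\mu$ vaguely.

Fix $0<\varepsilon<1/2$ and a compact set $C\subset h(N_u)$ with $\mu(C)>1-\varepsilon$. There are an open set $U\supset C$ in $\hat N$ and a compact set $K\subset N$ such that
$$U\cap h(N)\subset h(K).$$
Otherwise, take compact sets $K_l$ whose interiors increase to $N$. We could then choose points $h(a_l)\notin h(K_l)$ approaching $C$. A subsequence converging to a point of $C$ would violate (Q).

Let $\dot K_k$ be the image of $K\cap N_{u_k}$ in $N_{u_k}/Z_{u_k}$. For large $k$,
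$$\int_{\dot K_k}|\phi_k|^2\,dm_k\ge\mu_k(U)>1-\varepsilon.$$
The same argument applies to $\psi_k$. So the complement of $\dot K_k$ contributes at most $4\varepsilon$ to (9).

Next we bound $m_k(\dot K_k)$. By Lemma 2 there is an open neighbourhood $V$ of $0_u$ in $N$ such that $|\phi_k|\ge1/2$ on $V\cap N_{u_k}$ for large $k$. The image of $V\cap N_{u_k}$ then has $m_k$-measure at most $4$. Cover $K\cap N_u$ by open sets $V_1,\dots,V_M\subset N$ whose fibrewise differences $V_j-V_j$ lie in $V$. For large $k$ these sets also cover $K\cap N_{u_k}$. By translation invariance, $m_k(\dot K_k)\le4M$.

Finally, $|\phi_k-\psi_k|\to0$ uniformly on $\dot K_k$, by Lemma 2. So (9) gives $2\le4\varepsilon$, a contradiction. By Lemma 1, $B$ is Fell.

### 4.4 A separation lemma

**Lemma 3.** *Let $u_k\to u$ and $a_k\in N_{u_k}$.*

- *(i) If the cosets $a_k+Z_{u_k}$ miss a fixed neighbourhood of $0_u$, then along a subsequence there are $\xi_k\in Z_{u_k}^\perp$ that converge in $\hat N$ and satisfy $\operatorname{Re}\xi_k(a_k)\le1/2$.*
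- *(ii) If the cosets eventually miss each compact subset of $N$, we can also arrange that $\xi_k\to1_u$.*

*Proof.* Let $f,\theta\in C_c(N)$ be nonnegative, with $\int\theta\,d\beta^x=1$ for $x$ near $u$. The function
$$R(x)=\int f(b)\,\|\theta(\cdot-b)-\theta\|_{L^1(\beta^x)}\,d\beta^x(b)$$
is continuous on $X$. Suppose that $k$ is large and that $a_k+Z_{u_k}$ misses the compact set $\operatorname{supp}\theta-\operatorname{supp}\theta$. We claim that some $\xi\in Z_{u_k}^\perp$ satisfies
$$\operatorname{Re}\xi(a_k)\le\tfrac12,\qquad\int f(1-\operatorname{Re}\xi)\,d\beta^{u_k}\le\tfrac32R(u_k).\tag{10}$$

Push the probability density $\theta$ forward to $N_{u_k}/Z_{u_k}$, and let $\zeta$ be its square root. The positive definite function $g(b)=\langle\zeta,\zeta(\cdot-b)\rangle$ vanishes at $a_k$, and
$$1-g(b)=\tfrac12\|\zeta(\cdot-b)-\zeta\|_2^2\le\tfrac12\|\theta(\cdot-b)-\theta\|_1.$$
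Let $\nu$ be its Bochner probability measure on $Z_{u_k}^\perp$. Since $g(a_k)=0$, the set $\{\xi:\operatorname{Re}\xi(a_k)\le1/2\}$ has $\nu$-measure at least $1/3$. The nonnegative function $\xi\mapsto\int f(1-\operatorname{Re}\xi)\,d\beta^{u_k}$ has $\nu$-integral at most $R(u_k)/2$. This proves (10).

For (i), choose $\theta$ with $\operatorname{supp}\theta-\operatorname{supp}\theta$ inside the given neighbourhood. Then choose $f$ with $\int f\,d\beta^x=1$ near $u$, supported so close to $0_u$ that $R(u)<1/3$. For large $k$, (10) gives $\operatorname{Re}\hat f(\xi_k)\ge1/2$. Since $\hat f\in C_0(\hat N)$, a subsequence of $(\xi_k)$ converges.

For (ii), take $f_l$ equal to $1$ on $K_l$, with $K_l$ as in §4.3. By Reiter's property for $N_u$, choose $\theta_l$ so that the corresponding function $R_l$ has $R_l(u)<1/l$. Applying (10) at sufficiently large indices $k_l$ gives
$$\int_{K_l}|1-\xi_{k_l}|^2\,d\beta^{u_{k_l}}\le3/l.$$
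Hence $\hat f(\xi_{k_l})\to\hat f(1_u)$ for every $f\in C_c(N)$, which means $\xi_{k_l}\to1_u$. ∎

### 4.5 If $B$ is Fell, then (Q) holds

We use noncommuting asymptotically central unitaries. The idea is suggested by the Enders–Shulman characterisation of Fell algebras through central sequences [16], although we do not need their theorem.

Suppose that (Q) fails. Then there is a sequence $a_k\in N_{u_k}$ with $h(a_k)\to1_u$ whose cosets $a_k+Z_{u_k}$ eventually miss each compact set. Apply Lemma 3(ii) and the density of $h(N_{u_k})$ in $Z_{u_k}^\perp$. Along a subsequence we obtain $b_k\in N_{u_k}$ with
$$h(b_k)\to1_u,\qquad\operatorname{Re}h(b_k)(a_k)\le2/3.$$

By Lemma 2, choose unit vectors $v_k$ in irreducible representations $\pi_k$ of $B_{u_k}$ whose states converge to a pure state $\phi$. By (6) and Lemma 2, the states of $\pi_k(\tilde a_k)v_k$ and $\pi_k(\tilde b_k)v_k$ also converge to $\phi$. Lemma 1(b) now gives $t_k,t_k'\in\mathbb T$ with
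$$\|\pi_k(\tilde a_k)v_k-t_kv_k\|\to0,\qquad\|\pi_k(\tilde b_k)v_k-t_k'v_k\|\to0.$$
So the scalar commutators $h(b_k)(a_k)$ tend to $1$, a contradiction. This completes the proof of B(1). ∎

### 4.6 Continuous trace

First, $h$ is open onto its image if and only if (Q) holds and $Z\to X$ is open. If $h$ is open, it is a quotient map. Moreover, for $z\in Z_u$ and $u_k\to u$, the convergence $1_{u_k}\to h(z)$ lifts along a subsequence to elements of $Z_{u_k}$ tending to $z$.

Conversely, suppose that $h(a_k)\to h(a)$. Condition (Q) gives lifts $a_k'\to a'$ with $a-a'\in Z$. Openness of $Z\to X$ lets us correct them so that they converge to $a$.

It remains to show, assuming (Q), that $\hat B$ is Hausdorff exactly when $Z\to X$ is open.

Suppose that $Z\to X$ is open and that $\pi_k$ converges to both $\pi$ and $\pi'$. The map from pure states to $\hat B$ is open. So along a subsequence there are vector states $\phi_k,\phi_k'$ of $\pi_k$ converging to vector states $\phi,\phi'$ of $\pi,\pi'$. Both limits lie over the same point $u$. Any central $z\in\Lambda_u$ is, along a subsequence, a limit of central elements $z_k\in\Lambda_{u_k}$, and $\phi_k(z_k)=\phi_k'(z_k)$. By Lemma 2, $\pi$ and $\pi'$ have the same central character. They are therefore equivalent.

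Suppose instead that $Z\to X$ is not open. Then there are $z\in Z_u$ and $u_k\to u$ such that a fixed neighbourhood of $z$ misses every $Z_{u_k}$. Passing to a subsequence, choose $a_k\in N_{u_k}$ with $a_k\to z$. For large $k$, the cosets $a_k+Z_{u_k}$ miss a fixed neighbourhood of $0_u$. Lemma 3(i) gives $\xi_k\in Z_{u_k}^\perp=h(N_{u_k})$ with $\xi_k\to\xi$ and $\xi(z)\ne1$.

Take pure states $\phi_k$ of $B_{u_k}$ converging to a pure state $\phi$. By (6), $\xi_k\phi_k$ and $\phi_k$ define the same point of $\hat B$. Their limits $\xi\phi$ and $\phi$ are pure states with different central characters. So $\hat B$ is not Hausdorff. This proves B(2). ∎

## 5. Proof of Corollary C

We first show that if $A=C^*(\Sigma;\Omega)$ is Fell, then so is $B$. Representations induced from irreducible representations of isotropy groups are irreducible [18]. Applied to $\Omega$, whose isotropy groups are the $\Lambda_u$, this shows that $\operatorname{Ind}\pi$ is irreducible for every $\pi\in\hat B$.

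If $B$ is not Fell, Lemma 1 gives orthogonal unit vectors $v_k,w_k$ whose states converge to one pure state $\phi$. For $t\in\mathbb T$, the average of the states of $(v_k\pm tw_k)/\sqrt2$ tends to $\phi$. By purity, each of the two sequences tends to $\phi$. Polarisation gives $\langle v_k,\pi_k(b)w_k\rangle\to0$ for all $b\in B$.

Choose $f\in\Gamma$ with $\phi(\langle f,f\rangle_B)=1$. The vectors $f\otimes v_k$ and $f\otimes w_k$ in $\operatorname{Ind}\pi_k$ are asymptotically orthonormal. Their vector functionals converge to the pure state $a\mapsto\phi(\langle f,af\rangle_B)$. By Lemma 1(b), $A$ is not Fell.

In view of this and Theorem B, we may assume that $B$ is Fell. Then $A$ is Morita equivalent to $C^*(H;E)$, and $H$ is principal because $G$ is.

The twisted algebra of a principal groupoid is Fell exactly when every unit has a neighbourhood with relatively compact reduction [14, Theorem 5.2]. This proves part 2.

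Such an algebra has continuous trace exactly when the groupoid is proper [13]. Suppose that $H$ is proper. Then $\{(y,z):q(y)=q(z)\}$ is closed, being the image under $(r,s)$ of the closed set $\{(y,\gamma,z)\in H:\gamma\in X\}$. Since $q$ is open, $\hat B$ is Hausdorff.

Now suppose that $\hat B$ is Hausdorff. For compact $K\subset Y$, the reduction $H|_K$ is compact if and only if $(\hat B\rtimes G)|_{q(K)}$ is compact. Every compact subset of $\hat B$ lies in some $q(K)$. So $H$ is proper exactly when $\hat B$ is Hausdorff and the action is proper. Part 1 follows from Theorem B(2). ∎

## 6. Examples

**Finite fibres.** Give $F=(\mathbb Z/2)^2$ a cocycle $c$ with $C^*(F,c)=M_2$. For a subgroup $S\le F$, let
$$N=(\{0\}\times S)\cup((0,1]\times F).$$
Then $B=\{f\in C([0,1],M_2):f(0)\in C^*(S,c)\}$, and all three cases of Theorem B occur.

- If $S=F$, then $h$ is a homeomorphism and $B$ has continuous trace.
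- If $|S|=2$, then $h$ is a quotient map onto its image but is not open. Here $f(0)$ is diagonal, and $B$ is Fell with non-Hausdorff spectrum.
- If $S=0$, then $h$ is a continuous bijection onto $\hat N$ but is not a quotient map, so $B$ is not Fell.

In the last case all fibres are type I, the kernel of $h$ varies continuously, and the image of $h$ is closed. These conditions therefore cannot replace the criterion in Theorem B.

**Vector bundles.** Let $G$ act linearly on a real vector bundle $N$, preserving a continuous alternating form $\sigma$. Twist $\Sigma=N\rtimes G$ by the cocycle
$$((a,\gamma),(b,\eta))\mapsto e^{i\sigma(a,\gamma b)/2}.$$
Identifying $\hat N$ with the dual vector bundle, we have $h(a)=\sigma(a,\cdot)$. The known result (1) applies to this extension only when $\sigma=0$. Theorem A applies exactly when $\sigma$ has locally constant rank.

Indeed, locally constant rank makes $h$ open onto its image. Otherwise there is a convergent sequence in $X$ along which nonzero singular values $\varepsilon_k$ of $h$ tend to zero. Corresponding singular vectors of length $\varepsilon_k^{-1/2}$ violate (Q).

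For $\Sigma=N=\mathbb R^2$ with the standard form, $B=\mathcal K$ and $\hat B\rtimes G$ is a point. So the isomorphism (1) itself fails beyond the commutative case, which is why Theorem A is a Morita equivalence.
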